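\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\proof{\noindent{\em Proof: }}
\def\qed{\hfill$\Box$}

\begin{document}

\title{A Short Proof of the Crossing Lemma for Jordan Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two curves {\em touch} if they meet exactly once and do not properly cross. Pach, Rubin and Tardos settled the Richter--Thomassen conjecture by showing that $n$ pairwise intersecting closed Jordan curves in general position have far more crossing points than touching points. Their lower bound on the ratio was first stated as $\Omega((\log\log n)^{1/8})$ and later revised to $\Omega((\log\log n)^{1/12})$. We give a short proof of the stronger bound $\Omega((\log n)^{1/8})$, using the Jordan curve theorem, planar separators and random sampling.

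\smallskip

The same proof applies to curves that need not intersect pairwise: if $n$ curves in general position have $N\ge 3n$ intersection points, then only $O(N/(\log (N/n))^{1/8})$ of these are touching points.
\end{abstract}

\section{Introduction}

\noindent{\bf Arrangements of closed curves.} Two closed Jordan curves that properly cross have at least two points in common, while two curves that touch have only one. Richter and Thomassen~\cite{RiT95} conjectured that this saving is asymptotically negligible, so that $n$ pairwise intersecting closed curves in general position always have at least $(1-o(1))n^2$ intersection points. Mubayi~\cite{Mu02} obtained the bound $(4/5-o(1))n^2$. The conjecture was proved by Salazar~\cite{Sa99} for curves with boundedly many intersections per pair, and by Pach, Rubin and Tardos~\cite{PRT15} for convex curves.

Pach, Rubin and Tardos~\cite{PRT16} then derived the full conjecture from a Crossing Lemma for curves, which says that the crossings of such a family outnumber its touchings by a factor of $\Omega((\log\log n)^{1/8})$. In the journal version~\cite{PRT18} they corrected the exponent to $1/12$. Their proof sorts the touchings by the density of crossings around them, applies three charging rules at many scales, and needs a long topological analysis to show that enough charge arrives.

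\medskip
\noindent{\bf Tangencies and lenses.} Much better bounds are known when any two curves meet at most $s$ times, for a constant $s$. Following Salazar, one excludes a complete bipartite pattern of touchings and counts as in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}. Bechler-Speicher~\cite{Be19} combined this approach with separators to get a polynomial gap between crossings and touchings in such families. Keszegh and P\'alv\"olgyi~\cite{KP23} found a short proof that the number of touchings is $O(n^{2-1/(s+3)})$, and Ackerman and Keszegh~\cite{AK26} recently improved the case $s=1$ to $O(n^{5/3})$.

For unrestricted curves, every complete bipartite pattern can occur~\cite{FFPP10}. We will see that the argument of Keszegh and P\'alv\"olgyi is still useful, because it applies to those touchings that do not lie on a {\em lens}, that is, on the part of a curve between two consecutive intersections with another curve.

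\medskip
\noindent{\bf Our result.} All families of curves in this paper are in {\em general position}: any two curves have finitely many common points, no point lies on three curves, and no endpoint of an arc lies on another curve. A {\em touching} is the common point of two curves that meet exactly once and do not properly cross. As in~\cite{PRT16}, every other intersection point counts as a {\em crossing}.

\begin{theorem}\label{main}
If $T$ and $X$ are the sets of touchings and crossings of $n$ pairwise intersecting closed Jordan curves in general position in the plane, then
$$|X|=\Omega\left(|T|(\log n)^{1/8}\right).$$
\end{theorem}

This is the main theorem of~\cite{PRT16}, with its original exponent and with $\log n$ in place of $\log\log n$. We use the assumption that the curves intersect pairwise only to know that there are many intersection points. What we prove is the following.

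\begin{theorem}\label{general}
Suppose that $n$ Jordan arcs or closed Jordan curves in general position in the plane have $N\ge3n$ intersection points. Then their set $T$ of touchings satisfies
$$|T|=O\left(\frac{N}{(\log(N/n))^{1/8}}\right).$$
\end{theorem}

In the setting of Theorem~\ref{main} we have $N=|X|+|T|\ge\binom n2$, so Theorem~\ref{general} gives $|T|=O(N/(\log n)^{1/8})$. For large $n$ it follows that $N\le2|X|$, and Theorem~\ref{main} is proved. The Richter--Thomassen conjecture follows as well, since $N\ge2\binom n2-|T|$ and $|T|=o(N)$.

\medskip
\noindent{\bf A remark and an open problem.} For an arbitrary family with $|T|\ge3n$, Theorem~\ref{general} yields $N/|T|=\Omega((\log(|T|/n))^{1/8})$. This improves the bound $\Omega((\log\log(|T|/n))^{1/504})$ of~\cite{PRT18}. Pach, Rubin and Tardos conjectured that the truth is $\Omega(\log(|T|/n))$, which would match a construction of Fox, Frati, Pach and Pinchasi~\cite{FFPP10}. We do not settle this conjecture.

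\medskip
\noindent{\bf Overview of the proof.} There are three steps. First, among $m$ arcs, all but $O(m^{7/4})$ touchings lie on lenses. The proof is adapted from that of Keszegh and P\'alv\"olgyi~\cite{KP23} for $s=1$. Second, we cut the arrangement into small parts and conclude that, if touchings are frequent, then most of them lie on {\em short} lenses. Separators are used in a similar way in \cite{PST00,PRT18,Be19}. Third, we apply this conclusion to a random subfamily, in the manner of Clarkson and Shor~\cite{CS89} and of the probabilistic proof of the Crossing Lemma for graphs~\cite{AZ}, and we integrate over the sampling probability. A lens with $l$ touchings matters mainly when this probability is not far from $1/l$. Different probabilities therefore need different lenses, and there are at most $2N$ lenses in all.

The idea that each lens should pay only at its own scale comes from the second charging rule of~\cite{PRT16}. Here it takes the form of a single integral, and no charging scheme is needed. Apart from basic plane topology, the only result we quote is the planar separator theorem.

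\section{Proof of Theorem~\ref{general}}

Remove from each closed curve a small open piece that contains no intersection point. This changes neither the touchings nor the crossings, so from now on all curves are arcs. Their union is a finite plane graph, so after a homeomorphism of the plane we may assume that they are polygonal. Orient each arc arbitrarily.

Let $a$ and $b$ be distinct arcs of a family. A closed subarc of $a$ between two points of $a\cap b$ that are consecutive along $a$ is called a {\em lens}, {\em formed} by $a$ and $b$. The {\em length} of a lens is the number of touchings of the family that lie on it. A lens is determined by its starting point and the arc that contains it, so a family with $N$ intersection points has at most $2N$ lenses. A touching is {\em free} if it lies on no lens. Thus, a free touching on $a$ never lies between two points of $a\cap b$, for any $b\ne a$.

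\subsection{Free touchings}

\begin{lemma}\label{free}
Every family of $m$ arcs has $O(m^{7/4})$ free touchings.
\end{lemma}

\proof A {\em comb} consists of an arc $b$ and four free touchings $t_1,t_2,t_3,t_4$, in this order along $b$. Let $a_i$ be the arc that touches $b$ at $t_i$. These four arcs are distinct, as each meets $b$ only once. The {\em type} of the comb records
\begin{enumerate}
\item[(i)] the sequence $(a_1,a_2,a_3,a_4)$;
\item[(ii)] for each $i$, whether $a_i$ touches $b$ from the left or from the right;
\item[(iii)] for each ordered pair $i\ne j$, whether some point of $a_i\cap a_j$ precedes $t_i$ along $a_i$.
\end{enumerate}
There are at most $2^{16}m^4$ types.

\begin{claim}\label{types}
Distinct combs have distinct types.
\end{claim}

\proof Suppose that $(b;t_1,\dots,t_4)$ and $(b';t'_1,\dots,t'_4)$ are distinct combs of the same type. Then $b\ne b'$, because $b$ and $a_i$ determine $t_i$. Let $a_i^*$ be the subarc of $a_i$ between $t_i$ and $t_i'$. It meets $b$ only at $t_i$ and $b'$ only at $t_i'$. Since $t_i$ and $t_i'$ are free, (iii) shows that for $j\ne i$ the points of $a_i\cap a_j$ either all precede $a_i^*$ or all follow it along $a_i$. Hence, $a_1^*,\dots,a_4^*$ are pairwise disjoint.

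For $i=1,2,3$, let $b_i$ be the subarc of $b$ from $t_i$ to $t_{i+1}$, and let $b_i'$ be the subarc of $b'$ from $t'_i$ to $t'_{i+1}$. We show that
\begin{equation}\label{early}
b_i\cap b'_j\ne\emptyset\quad\mbox{for some $i,j$ with $i+j\le3$.}
\end{equation}
If not, then $Z=b_1\cup a_2^*\cup b_1'\cup a_1^*$ is a closed Jordan curve, and the path from $t_2$ to $t_2'$ along $b_2$, $a_3^*$ and $b_2'$ meets $Z$ only at its two ends. By (ii) and symmetry, we may assume that $a_2$ touches both $b$ and $b'$ from the right. Traverse $Z$ in the direction of $b_1$. At $t_2$ we turn off $b$ to the right, so $b_2$ departs from $Z$ on our left. For the same reason, $b_2'$ departs on our left when we traverse $Z$ in the direction of $b_1'$. These two traversals are opposite. The path therefore connects the two sides of $Z$ without crossing it, contrary to the Jordan curve theorem. This proves~(\ref{early}).

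Reverse both $b$ and $b'$, and repeat the argument with $a_4^*,a_3^*,a_2^*$ in place of $a_1^*,a_2^*,a_3^*$. We get $b_{i'}\cap b'_{j'}\ne\emptyset$ for some $i',j'$ with $i'+j'\ge5$. Now $i<i'$ or $j<j'$. In the first case $t_{i+1}$ lies on $b$ between two points of $b\cap b'$. In the second case $t'_{j+1}$ lies on $b'$ between two such points. Both are impossible, since these touchings are free. \qed

\medskip
To finish the proof of Lemma~\ref{free}, let $d_b$ be the number of free touchings on $b$. By Claim~\ref{types}, we have $\sum_b\binom{d_b}4\le2^{16}m^4$. By convexity, the average of the $m$ numbers $d_b$ is $O(m^{3/4})$. \qed

\subsection{Touchings on short lenses}

The separator theorem of Lipton and Tarjan~\cite{LT79} says that from any planar graph with $v$ vertices one can delete at most $\sqrt{8v}$ vertices so that each remaining component has at most $2v/3$ vertices. We need its standard consequence~\cite{LT80}: {\em for any $k\ge1$, one can delete $O(N/k)$ vertices from a planar graph with $N$ vertices so that each remaining component has at most $k^2$ vertices.}\footnote{Keep splitting components with $v>k^2$ vertices. Each split costs at most $\sqrt{8/v}$ deletions per vertex of the component. The split components containing a given vertex shrink geometrically and stay larger than $k^2$, so the total cost per vertex is $O(1/k)$.}

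For a family $A$ of arcs, let $W_k(A)$ be the total length of its lenses of length at most $k$.

\begin{lemma}\label{short}
There is an absolute constant $C$ with the following property. If $A$ is any family of $n$ arcs with $N$ intersection points and with set of touchings $T$, then for every integer $k\ge1$,
$$|T|\le\frac{CN}{k^{1/7}}+Ckn+W_k(A).$$
\end{lemma}

\proof Let $G$ be the planar graph on the $N$ intersection points in which two points are adjacent if they are consecutive along an arc. Take a set $S$ of $O(N/k)$ vertices such that each component of $G-S$ has at most $k^2$ vertices. Add to $S$ every $k$th vertex along each arc. This adds at most $2N/k$ vertices, so we still have $|S|=O(N/k)$.

Remove a small open neighborhood of each point of $S$ from both arcs through it. The arcs fall into $n+2|S|$ {\em pieces}. Each piece contains fewer than $k$ vertices of $G$, all from the same component of $G-S$.

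Let $A_i$ be the family of pieces that pass through vertices of the $i$th component, let $m_i=|A_i|$, and let $f_i$ be the number of free touchings of the family $A_i$. We have $f_i\le k^2$ by the choice of $S$, and $f_i=O(m_i^{7/4})$ by Lemma~\ref{free}. Hence, $f_i=f_i^{3/7}f_i^{4/7}=O(k^{6/7}m_i)$. As $\sum_im_i\le n+2|S|$, we obtain
\begin{equation}\label{few}
|S|+\sum_if_i=O\left(k^{6/7}\left(n+\frac Nk\right)\right)=O\left(kn+\frac N{k^{1/7}}\right).
\end{equation}

Every $t\in T\setminus S$ is a touching of some $A_i$. If it is not free in $A_i$, then it lies on a piece between two intersections of that piece with one other arc of $A$. So $t$ lies on a lens of $A$ contained in that piece, and this lens has length less than $k$. There are at most $W_k(A)$ such points $t$, and the remaining points of $T$ are counted in~(\ref{few}). \qed

\subsection{Wrap up}

Let $A$ be a family of $n$ arcs with $N\ge3n$ intersection points, and let $T$ be its set of touchings. Form a subfamily $A_p$ by keeping each arc independently with probability $p$. In expectation, $A_p$ has $pn$ arcs, $p^2N$ intersection points and $p^2|T|$ touchings. Lemma~\ref{short}, applied to $A_p$, gives
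\begin{equation}\label{sample}
p^2|T|\le\frac{Cp^2N}{k^{1/7}}+Ckpn+{\mathbb E}\,W_k(A_p).
\end{equation}

The lenses of $A_p$ are exactly the lenses of $A$ whose two forming arcs are kept. Consider a lens of $A$ of length $l$, formed by $a$ and $b$ and lying on $a$. Its touchings come from $l$ distinct arcs that touch $a$. None of them is $b$, which meets $a$ at least twice. So the lens survives with probability $p^2$, and if it does, its length in $A_p$ is binomially distributed with parameters $l$ and $p$. Its contribution to ${\mathbb E}\,W_k(A_p)$ is therefore
$$p^2\sum_{j=1}^{\min(k,l)}j\binom ljp^j(1-p)^{l-j}.$$
By Euler's beta integral, $\int_0^1j\binom ljp^{j-1}(1-p)^{l-j}\,dp=1$ whenever $1\le j\le l$. Summing over at most $k$ values of $j$ and at most $2N$ lenses, we get
$$\int_0^1\frac{{\mathbb E}\,W_k(A_p)}{p^3}\,dp\le2kN.$$

Now divide (\ref{sample}) by $p^3$ and integrate from $p=n/N$ to $p=1$. With $L=\ln(N/n)>1$, the result is
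$$|T|L\le\frac{CNL}{k^{1/7}}+CkN+2kN.$$
The choice $k=\lceil L^{7/8}\rceil$ gives $|T|=O(N/L^{1/8})$. This proves Theorem~\ref{general}, and with it Theorem~\ref{main}. \qed

\end{document}
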